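\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}

\title{A short proof of Weyl's law in Liouville quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Where does the Weyl constant of Liouville quantum gravity come from? Berestycki and Wong proved that, for $\gamma\in(0,2)$, the eigenvalue counting function of Liouville Brownian motion is asymptotically linear, with slope equal to the Liouville area divided by $\pi(2-\gamma^2/2)$. We give a short proof of their theorem, which also yields convergence in $L^1$.

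The key observation is a monotonicity. By the maximum principle and scale invariance, the rescaled diagonal of the squared resolvent at the tip of a quantum cone, killed outside the unit disc, is stochastically increasing in the spectral parameter. This gives convergence in law and uniform integrability together, and it allows the constant to be read off from a logarithmic average. The proof uses neither the Liouville heat kernel nor Brownian bridges.
\end{abstract}

\tableofcontents

\section{Setting and results}

\subsection{Weyl's law}

Throughout, $\gamma\in(0,2)$ and $D\subset\CC$ is a bounded simply connected domain, with no further assumption on its boundary. Write $p^D_t$ for the transition density of standard Brownian motion killed on leaving $D$, $R(x;D)$ for the conformal radius, and
\[
G_D(x,y):=\pi\int_0^\infty p^D_t(x,y)\,dt=-\log|x-y|+\log R(x;D)+o(1)\qquad(y\to x).
\]
The Dirichlet Gaussian free field (GFF) on $D$ is the centred Gaussian field $h$ with covariance $G_D$. Its \textbf{Liouville measure} is
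\begin{equation}\label{eq:mu}
\mu(dx)=\mu_h(dx):=\lim_{\epsilon\to0}\epsilon^{\gamma^2/2}e^{\gamma h_\epsilon(x)}\,dx,
\end{equation}
where $h_\epsilon$ denotes the circle average.

Liouville Brownian motion \cite{Ber15,GRV16} is the time change of standard Brownian motion by $\mu$. When it is killed on leaving $D$, its Green operator is\footnote{The factor $1/\pi$ corresponds to the generator $\frac12\Delta$. This is the normalisation in which the heat kernel and the constant $c_\gamma$ are computed in \cite{BW23}.}
\[
Kf(x)=\frac1\pi\int_DG_D(x,y)f(y)\,\mu(dy),\qquad f\in L^2(\mu).
\]
Almost surely $K$ is compact and positive definite (see \cite{MRVZ16,AK16}, or Section~\ref{sec:prelim} below). Thus $L^2(\mu)$ has an orthonormal basis of continuous functions $f_n$ with $Kf_n=f_n/\lambda_n$ and $0<\lambda_1\le\lambda_2\le\cdots$. The $\lambda_n$ are by definition the \textbf{eigenvalues of Liouville Brownian motion}, and we set
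\[
N(\lambda):=\#\{n:\lambda_n\le\lambda\}.
\]
Our purpose is to give a short proof of the following theorem. It is due to Berestycki and Wong \cite[Theorems 1.1 and 1.2]{BW23}, who state it for convergence in probability.

\begin{theo}\label{T:Weyl}
As $\lambda\to\infty$,
\[
\frac{N(\lambda)}{\lambda}\longrightarrow c_\gamma\,\mu(D),\qquad c_\gamma:=\frac1{\pi(2-\gamma^2/2)},
\]
in $L^1(\PP)$, and in particular in probability.
\end{theo}

In \cite{BW23} the constant first appears as $c_\gamma(m)$ with $m=\frac2\gamma-\frac\gamma2$, where
\begin{equation}\label{eq:cm}
c_\gamma(m):=\frac1\pi\,\E\int_0^\infty\Big[\mathcal I\big(e^{\gamma(B_t-mt)}\big)+\mathcal I\big(e^{\gamma\mathcal B^m_t}\big)\Big]dt,\qquad\mathcal I(u):=ue^{-u}.
\end{equation}
Here $B$ is a standard real Brownian motion, and $\mathcal B^m$ is a Brownian motion with drift $m$, started at $0$ and conditioned to stay non-negative. Our argument produces the explicit value directly. To recover both forms of the statement, we include an independent proof of their evaluation of \eqref{eq:cm}.

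\begin{prop}\label{P:constant}
For all $m>0$ we have $c_\gamma(m)=1/(\pi\gamma m)$. In particular $c_\gamma(\frac2\gamma-\frac\gamma2)=c_\gamma$.
\end{prop}

\subsection{Resolvent and heat trace asymptotics}

Theorem~\ref{T:Weyl} follows by a Tauberian argument from the asymptotics of the trace of the squared resolvent.

\begin{theo}\label{T:resolvent}
Let
\[
J^\lambda(x):=\sum_{n\ge1}\frac{\lambda}{(\lambda+\lambda_n)^2}\,f_n(x)^2 .
\]
For every fixed Borel set $A\subset D$, we have $\int_AJ^\lambda\,d\mu\to c_\gamma\mu(A)$ in $L^1(\PP)$ as $\lambda\to\infty$.
\end{theo}

The same Tauberian argument gives a local Weyl law, as well as the heat trace asymptotics of \cite[Theorem 1.3]{BW23}.

\begin{cor}\label{C:local}
For every fixed Borel set $A\subset D$, in probability,
\[
\lim_{\lambda\to\infty}\frac1\lambda\sum_{\lambda_n\le\lambda}\int_Af_n^2\,d\mu
=\lim_{t\to0^+}t\sum_{n\ge1}e^{-\lambda_nt}\int_Af_n^2\,d\mu=c_\gamma\mu(A).
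\]
\end{cor}

\subsection{Earlier work and our approach}

\paragraph{Existing results.}
Rhodes and Vargas \cite{RV14b} showed that the spectral dimension of Liouville quantum gravity is two, by writing time integrals of the heat kernel in terms of Brownian bridges. Continuity and bounds for the heat kernel were obtained in \cite{MRVZ16,AK16}.

The only earlier proof of Theorem~\ref{T:Weyl} that we know of is the one in \cite{BW23}, which is summarised in \cite{Ber25}. It also goes through $J^\lambda$, which it expresses as an integral over Brownian bridges. The bridges are sorted by their range, a neighbourhood of the boundary is removed, and the field is restricted to a good event on its thickness in the manner of \cite{Ber17}. Two second moments are then bounded uniformly and evaluated in the limit, by means of Gaussian comparison, Gaussian interpolation and Williams' path decomposition.

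More recently, Berestycki and Klein \cite{BK26} used the scale invariance of the quantum cone to prove that the rescaled on-diagonal heat kernel converges in law. They also found the exponent of the second term in the expected heat trace; for the Weyl law itself they refer to \cite{BW23}. Wong \cite{Won26} showed that the spectrum is no longer discrete at $\gamma=2$. For deterministic self-similar measures, Endo \cite{End26} obtains Weyl asymptotics by bracketing and renewal theory.

\paragraph{Main idea.}
For a measure $\nu$ on a domain $U$, let $v$ be the Green function of $-\frac12\Delta+\nu$ in $U$ with pole at $x$, and put $J_U(x,\nu)=\int v^2\,d\nu$. Then $J^\lambda(x)=J_D(x,\lambda\mu)$. Near a typical point, $\mu$ looks like a multiple of a model measure $\sigma$ on the unit disc $\DD$. The proof rests on three observations.

\begin{itemize}
\item \emph{Monotonicity.} By the maximum principle, $J_U$ increases with $U$. On the other hand, the restriction of $e^t\sigma$ to a suitable random disc $e^{-\tau_t}\DD$ is a rescaled copy of $\sigma$. Hence $J_\DD(0,\lambda\sigma)$ is stochastically increasing in $\lambda$. It therefore has a limit in law, which dominates the whole family.

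\item \emph{The constant.} Since the limit exists, its mean can be computed from a Ces\`aro average in $\log\lambda$. The integral $\int_0^{e^t}J_\DD(0,\lambda\sigma)\,d\lambda/\lambda$ is the amount by which the potential $e^t\sigma$ lowers the Green function at its pole. This equals $\tau_t/\pi$ up to a tight error, and $\tau_t\sim t/(2-\gamma^2/2)$.

\item \emph{Averaging.} The domination lets us truncate $J^\lambda$ at a fixed level, uniformly up to $\partial D$. Once $J^\lambda$ is truncated, inserting the weight $e^{-\mu(D)}$ makes the second moment finite for every $\gamma<2$. The Markov property then gives a law of large numbers with no further estimate.
\end{itemize}

Several ingredients are borrowed. The choice of $J^\lambda$, the coupling of the GFF with an exactly scale invariant field, the first passage times of the circle average and the use of the Markov property in two discs all appear in \cite{BW23}. The scaling property of $\sigma$ is that of the $\gamma$-quantum cone \cite{She16,DMS21}, which was applied to the heat kernel in \cite{BK26}. The Tauberian argument is Karamata's. What we add are the three observations above, which replace the bridge analysis, the good events and the two-point estimates.

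\subsection{Outline of the paper}

Section~\ref{sec:prelim} lists the textbook facts about the GFF and its Liouville measure that we use, constructs $\sigma$, and derives the deterministic properties of $J_U$. It ends with the main lemma (Lemma~\ref{L:main}), which contains the first two observations. Section~\ref{sec:proof} carries out the averaging and proves the results stated above. The Tauberian lemma is proved in Appendix~\ref{app}. No result of \cite{BW23} or \cite{BK26} is used.

\paragraph{Notations.}
We set
\[
q:=2+\frac{\gamma^2}2,\qquad\theta:=q-\gamma^2=2-\frac{\gamma^2}2,\qquad\text{so that}\quad c_\gamma=\frac1{\pi\theta}.
\]
The \emph{pull-back} of a measure $\nu$ by a conformal map $\psi$ is the measure $A\mapsto\nu(\psi(A))$. A finite measure $\nu$ is called \emph{Frostman} if there are $C,\alpha>0$ such that $\nu(B(z,r))\le Cr^\alpha$ for all $z\in\CC$ and $r>0$. The letters $U,U',V$ denote bounded simply connected domains, and measures are restricted to subdomains without change of notation.

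\section{Preliminaries}\label{sec:prelim}

\subsection{Standard facts on the Liouville measure}\label{sec:facts}

Let $h^\DD$ be a Dirichlet GFF on $\DD$. Independently, let
\[
Y(z):=\operatorname{Re}\sum_{k\ge1}\frac{\xi_k+i\xi_k'}{\sqrt k}\,z^k,\qquad z\in\DD,
\]
where the $\xi_k,\xi'_k$ are independent standard Gaussians. The function $Y$ is harmonic, vanishes at $0$, and has covariance $-\log|1-z\bar w|$. Hence
\begin{equation}\label{eq:X}
X:=h^\DD+Y\quad\text{has covariance}\quad-\log|z-w|\quad\text{on }\DD.
\end{equation}
Formula \eqref{eq:mu} defines $\mu_\Gamma$ for any field $\Gamma$ which is locally a GFF plus a continuous function. We use the following facts, for which see \cite[Chapters 1--3]{BP25} and \cite{DS11,RV14a}.

\begin{itemize}
\item[(G1)] \emph{Locality and covariance.} The measure $\mu_\Gamma$ a.s.\ charges every non-empty open set. Its restriction to an open set is determined by the restriction of $\Gamma$, and $\mu_{\Gamma+f}=e^{\gamma f}\mu_\Gamma$ for continuous $f$. The pull-back of $\mu_\Gamma$ by a deterministic conformal map $\psi$ is a.s.\ $|\psi'|^q\mu_{\Gamma\circ\psi}$. If $\psi$ maps $\DD$ onto $D$, then $h\circ\psi$ is a Dirichlet GFF on $\DD$.

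\item[(G2)] \emph{Markov property.} If $B_1,B_2\subset D$ are disjoint discs, then $h=h_1+h_2+\varphi$ with the three terms independent. Here $h_i$ is a Dirichlet GFF on $B_i$, extended by zero, and $\varphi$ is harmonic on $B_1\cup B_2$.

\item[(G3)] \emph{Cameron--Martin formula.} With $\mu^x:=e^{\gamma^2G_D(x,\cdot)}\mu$, for all measurable $F\ge0$,
\[
\E\int_DF(x,\mu)\,\mu(dx)=\int_D\E[F(x,\mu^x)]\,R(x;D)^{\gamma^2/2}\,dx .
\]
In particular $\E\mu(D)=\int_DR(x;D)^{\gamma^2/2}dx<\infty$.

\item[(G4)] \emph{Moments.} Let $1<p<4/\gamma^2$ and $\delta:=(p-1)(2-\gamma^2p/2)>0$. For $\nu=\mu$ and for $\nu=\mu_X$, there is $C<\infty$ such that $\E[\nu(B(z,r))^p]\le Cr^{2+\delta}$ for all $z\in\CC$ and $r\le1$. (This is the usual multifractal bound. It is uniform up to the boundary by Kahane's inequality, as both covariances are at most $-\log|z-w|$ plus a constant.)
\end{itemize}

The only role of (G4) is to show that \emph{$\mu$ and $\mu_X$ are a.s.\ Frostman}. Indeed, let $\mathcal D_n$ be the set of the $O(4^n)$ dyadic squares of side $2^{-n}$ that meet the domain. Then $\sum_{n\ge0}2^{n\delta/2}\sum_{Q\in\mathcal D_n}\nu(Q)^p$ has finite mean, so the Frostman bound holds with $\alpha=\delta/(2p)$.

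\subsection{The model measure and its scale invariance}

Define
\begin{equation}\label{eq:sigma}
\sigma(dz):=|z|^{-\gamma^2}\mu_X(dz)=|z|^{-\gamma^2}e^{\gamma Y(z)}\mu_{h^\DD}(dz),\qquad z\in\DD .
\end{equation}
This is the area measure of a $\gamma$-quantum cone in the unit disc of its circle average embedding. The next lemma is well known \cite{She16,DMS21}, and we recall the proof.

\begin{lem}\label{L:scaling}
The measure $\sigma$ is a.s.\ Frostman. There are random variables $\tau_t\ge0$, $t\ge0$, with $\tau_t/t\to1/\theta$ a.s.\ as $t\to\infty$, such that for each $t$ the measure
\[
\sigma_t(A):=e^t\sigma(e^{-\tau_t}A),\qquad A\subset\DD,
\]
has the same law as $\sigma$.
\end{lem}

\begin{proof}
Let $W_s$ be the average of $X$ on the circle $\{|z|=e^{-s}\}$. By \eqref{eq:X}, $W$ is a standard Brownian motion. It is independent of the field $\widehat X(z):=X(z)-W_{-\log|z|}$, whose covariance $\log\frac{|z|\vee|w|}{|z-w|}$ is invariant under dilations. Put $\Lambda:=|z|^{-q}\mu_{\widehat X}$ on $\DD\setminus\{0\}$. By (G1), the measure $A\mapsto\Lambda(rA)$ has the law of $\Lambda$ for each $r\in(0,1]$, and
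\[
\sigma(dz)=e^{S(-\log|z|)}\Lambda(dz),\qquad S(s):=\gamma W_s-\theta s .
\]
Let $\tau_t:=\inf\{s\ge0:S(s)=-t\}$. Since $S(s)/s\to-\theta<0$, these times are finite and $\tau_t/t\to1/\theta$. We have
\[
\sigma_t(dz)=e^{t+S(\tau_t-\log|z|)}\Lambda_t(dz),\qquad\Lambda_t(A):=\Lambda(e^{-\tau_t}A).
\]
By the strong Markov property, $t+S(\tau_t+\cdot)$ has the law of $S$. Conditionally on $S$, the measure $\Lambda_t$ has the law of $\Lambda$. Hence $\sigma_t$ has the law of $\sigma$.

For the first claim, let $\epsilon:=\theta/3$, so that $e^{S(s)}\le Ce^{-2\epsilon s}$ for a random $C<\infty$. Then
\[
\int_\DD|z|^{-\gamma^2-\epsilon}\,\mu_X(dz)=\int_\DD|z|^{-\epsilon}\,\sigma(dz)\le C\int_\DD|z|^{\epsilon}\,\Lambda(dz).
\]
The last integral is a.s.\ finite because $\E\Lambda(dz)=|z|^{-2}dz$. So the density of $\sigma$ with respect to the Frostman measure $\mu_X$ lies in $L^p(\mu_X)$ for some $p>1$. By H\"older's inequality, $\sigma$ is Frostman.
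\end{proof}

\subsection{Estimates for the resolvent}

This subsection is deterministic. Let $\nu$ be a Frostman measure on $U$. Write $g_x:=\frac1\pi G_U(x,\cdot)$, with $g_x:=0$ for $x\in\partial U$, and $Kf(x):=\langle g_x,f\rangle$, where the inner product is that of $L^2(\nu)$.

Since $0\le G_U(x,y)\le\log(\operatorname{diam}U/|x-y|)$, the functions $g_x$ are bounded in $L^4(\nu)$ uniformly in $x$. Moreover $\nu$ has no atoms, and $x\mapsto g_x(y)$ is continuous on $\overline U\setminus\{y\}$ because $U$ is simply connected. So $x\mapsto g_x$ is continuous from $\overline U$ to $L^2(\nu)$. It follows that for $f\in L^2(\nu)$,
\begin{equation}\label{eq:K}
Kf\in C(\overline U),\qquad Kf=0\text{ on }\partial U,\qquad-\tfrac12\Delta Kf=f\nu\text{ in the sense of distributions on }U.
\end{equation}
The operator $K$ is symmetric and Hilbert--Schmidt on $L^2(\nu)$. It is positive definite, since
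\[
\langle f,Kf\rangle=\int_0^\infty\!\!\int_U\Big(\int_Up^U_{t/2}(z,y)f(y)\,\nu(dy)\Big)^2dz\,dt .
\]

Fix $x\in U$ and define\footnote{These are measurable functions of $(x,\nu)$, being limits of the iterated integrals $\langle g_x,P_k(K)g_x\rangle$ for polynomials $P_k$ that converge locally uniformly on $[0,\infty)$ to $(1+s)^{-2}$ or $(1+s)^{-1}$.}
\[
v=v_{U,\nu}:=(1+K)^{-1}g_x,\qquad J_U(x,\nu):=\langle v,v\rangle,\qquad H_U(x,\nu):=\langle g_x,v\rangle=Kv(x).
\]
We always take the version of $v$ given on all of $\overline U$ by $v=g_x-Kv$. By \eqref{eq:K}, it is continuous with values in $(-\infty,\infty]$, vanishes on $\partial U$, and solves $\frac12\Delta v=v\nu-\delta_x$. Since the Green function is conformally invariant, $J_U$ and $H_U$ are unchanged when $(U,x,\nu)$ is pulled back by a conformal map.

Let $(f_n)$ be an orthonormal basis of $L^2(\nu)$ with $Kf_n=f_n/\lambda_n$ everywhere on $U$. Then $\langle g_x,f_n\rangle=f_n(x)/\lambda_n$. Replacing $\nu$ by $\lambda\nu$ multiplies both $K$ and the inner product by $\lambda$, so
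\begin{align}
J_U(x,\lambda\nu)&=\sum_n\frac{\lambda f_n(x)^2}{(\lambda+\lambda_n)^2},\label{eq:Jspec}\\
H_U(x,\lambda\nu)&=\sum_n\frac{\lambda f_n(x)^2}{\lambda_n(\lambda+\lambda_n)}=\int_0^\lambda J_U(x,s\nu)\,\frac{ds}s .\label{eq:H}
\end{align}
In particular $J^\lambda(x)=J_D(x,\lambda\mu)$. Comparing \eqref{eq:Jspec} term by term, we also have
\begin{equation}\label{eq:slow}
J_U(x,s\nu)\le e^aJ_U(x,\lambda\nu)\qquad\text{whenever }|\log(s/\lambda)|\le a .
\end{equation}

\begin{lem}\label{L:compare}
Let $x\in V\subset U$, and let $\nu$ be a Frostman measure on $U$.
\begin{itemize}
\item[(i)] $J_V(x,\nu)\le J_U(x,\nu)$.
\item[(ii)] $H_U(x,\nu)\le H_V(x,\nu)+\frac1\pi\log\frac{R(x;U)}{R(x;V)}$.
\item[(iii)] If $e^{-a}\nu\le\nu'\le e^a\nu$, then $J_U(x,\nu')\le e^{3a}J_U(x,\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
We claim that for any Frostman measure $\nu'\ge\nu$ on $V$,
\begin{equation}\label{eq:max}
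0\le v_{V,\nu'}\le v_{U,\nu}\qquad\text{on }V.
\end{equation}
Suppose that $w:\overline V\to(-\infty,\infty]$ is continuous, that $w\ge0$ on $\partial V$, and that $\Delta w\le0$ on the open set $\{w<0\}$. Then $w$ is superharmonic on this set and vanishes on its boundary. By the maximum principle the set is empty, that is, $w\ge0$.

This applies to $w=v_{V,\nu'}$, since $\frac12\Delta w\le w\nu'$. So $v_{V,\nu'}\ge0$, and in the same way $v_{U,\nu}\ge0$ on $\overline U$. Now take $w=v_{U,\nu}-v_{V,\nu'}$. The singularities at $x$ cancel, so $w$ extends continuously to $\overline V$. It is non-negative on $\partial V$, and
\[
\tfrac12\Delta w=v_{U,\nu}\,\nu-v_{V,\nu'}\,\nu'\le w\nu .
\]
Hence $w\ge0$, which proves \eqref{eq:max}.

With $\nu'=\nu$, squaring and integrating \eqref{eq:max} gives (i). Statement (ii) is the inequality $w(x)\ge0$, because
\[
w(x)=\frac1\pi\log\frac{R(x;U)}{R(x;V)}-H_U(x,\nu)+H_V(x,\nu).
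\]
For (iii), apply \eqref{eq:max} with $V=U$ to the pair $\nu'\ge e^{-a}\nu$, and then use \eqref{eq:slow}:
\[
J_U(x,\nu')\le e^a\int_Uv_{U,e^{-a}\nu}^2\,d\nu=e^{2a}J_U(x,e^{-a}\nu)\le e^{3a}J_U(x,\nu).\qedhere
\]
\end{proof}

As a consequence, for large $\lambda$ the quantity $J_U(x,\lambda\nu)$ only sees the measure near $x$.

\begin{cor}\label{C:locality}
Let $\nu$ be a Frostman measure on $U$.
\begin{itemize}
\item[(i)] Let $x\in V\subset U$. There is a function $\varepsilon(\lambda)\le\frac1\pi\log\frac{R(x;U)}{R(x;V)}$, tending to $0$ as $\lambda\to\infty$, such that for all $a,\lambda>0$,
\[
J_U(x,\lambda\nu)\le e^{2a}J_V(x,\lambda\nu)+\frac{e^a}a\,\varepsilon(\lambda).
\]
\item[(ii)] Let $\nu'$ be a Frostman measure on $U'$. Suppose that $\nu'=w\nu$ near a point $x\in U\cap U'$, with $w$ continuous and positive. Then for every $M>0$,
\[
J_{U'}(x,\lambda\nu')\wedge M-J_U(x,\lambda w(x)\nu)\wedge M\xrightarrow[\lambda\to\infty]{}0 .
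\]
\end{itemize}
\end{cor}

\begin{proof}
(i) Put $j(s):=J_U(x,s\nu)-J_V(x,s\nu)\ge0$ and $\varepsilon(\lambda):=\int_\lambda^\infty j(s)\,ds/s$. By \eqref{eq:H} and Lemma~\ref{L:compare}(ii), we have $\varepsilon(0)\le\frac1\pi\log\frac{R(x;U)}{R(x;V)}$, so $\varepsilon$ has the stated properties. For $s\in[\lambda,e^a\lambda]$, two applications of \eqref{eq:slow} give
\[
J_U(x,\lambda\nu)\le e^aJ_V(x,s\nu)+e^aj(s)\le e^{2a}J_V(x,\lambda\nu)+e^aj(s).
\]
Now average over this interval with respect to $ds/(as)$.

(ii) Replacing $\nu$ by $w(x)\nu$, we may assume that $w(x)=1$. Given $a>0$, choose a disc $V\subset U\cap U'$ around $x$ on which $e^{-a}\nu\le\nu'\le e^a\nu$. By (i) and Lemma~\ref{L:compare},
\[
J_{U'}(x,\lambda\nu')\le e^{2a}J_V(x,\lambda\nu')+o(1)\le e^{5a}J_V(x,\lambda\nu)+o(1)\le e^{5a}J_U(x,\lambda\nu)+o(1).
\]
So the upper limit of the difference in (ii) is at most $(e^{5a}-1)M$. Let $a\to0$, and then exchange the roles of $(U,\nu)$ and $(U',\nu')$.
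\end{proof}

\subsection{Main lemma}

\begin{lem}\label{L:main}
There is a random variable $J_\infty\ge0$ with $\E J_\infty=c_\gamma$ such that $J_\DD(0,\lambda\sigma)$ is stochastically dominated by $J_\infty$ for every $\lambda>0$, and converges in law to $J_\infty$ as $\lambda\to\infty$.
\end{lem}

\begin{proof}
Write $J_s:=J_\DD(0,e^s\sigma)$ for $s\in\R$, and $V_t:=e^{-\tau_t}\DD$ for $t\ge0$.

\medskip\noindent\textbf{Step (i): monotonicity.}
By Lemma~\ref{L:compare}(i), invariance under dilations and Lemma~\ref{L:scaling},
\[
J_{s+t}\ge J_{V_t}(0,e^{s+t}\sigma)=J_\DD(0,e^s\sigma_t)\overset{d}{=}J_s .
\]
So the laws of the $J_s$ increase stochastically to the law of some $J_\infty$ with values in $[0,\infty]$. It remains to compute $\E J_\infty$.

\medskip\noindent\textbf{Step (ii): the Ces\`aro average.}
We claim that
\begin{equation}\label{eq:sandwich}
\frac{\tau_t}\pi-I(\sigma_t)\le H_\DD(0,e^t\sigma)\le\frac{\tau_t}\pi+H_\DD(0,\sigma_t),
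\end{equation}
where
\[
I(\nu):=\frac1{\nu(\DD)}+\frac1{\pi\nu(\DD)^2}\iint_{\DD\times\DD}\log\frac2{|z-w|}\,\nu(dz)\nu(dw).
\]
The upper bound is Lemma~\ref{L:compare}(ii) with $V=V_t$. For the lower bound we work in $L^2(e^t\sigma)$. Expanding $\langle v-f,(1+K)(v-f)\rangle\ge0$ shows that for every $f$,
\[
H_\DD(0,e^t\sigma)\ge2\langle g_0,f\rangle-\langle f,(1+K)f\rangle .
\]
Take $f=1_{V_t}/\sigma_t(\DD)$, so that $fe^t\sigma$ is a probability measure on $V_t$. Since $G_\DD(0,\cdot)\ge\tau_t$ on $V_t$, we have $\langle g_0,f\rangle\ge\tau_t/\pi$. Since $G_\DD(e^{-\tau_t}z,e^{-\tau_t}w)\le\tau_t+\log\frac2{|z-w|}$, we have $\langle f,(1+K)f\rangle\le\tau_t/\pi+I(\sigma_t)$. This proves \eqref{eq:sandwich}.

By Lemma~\ref{L:scaling}, the variables $I(\sigma_t)$ and $H_\DD(0,\sigma_t)$ are a.s.\ finite, and their laws do not depend on $t$. Since $\tau_t/t\to1/\theta$, \eqref{eq:H} and \eqref{eq:sandwich} give
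\[
\overline J_t:=\frac1t\int_0^tJ_s\,ds=\frac{H_\DD(0,e^t\sigma)-H_\DD(0,\sigma)}t\xrightarrow[t\to\infty]{}\frac1{\pi\theta}=c_\gamma\qquad\text{in probability.}
\]

\medskip\noindent\textbf{Step (iii): identifying the mean.}
By Fatou's lemma and Step (i), $c_\gamma\le\liminf_t\E\overline J_t\le\E J_\infty$. Conversely, for $M>0$, Step (i), the concavity of $u\mapsto u\wedge M$ and bounded convergence give
\[
\E[J_\infty\wedge M]=\lim_{t\to\infty}\frac1t\int_0^t\E[J_s\wedge M]\,ds\le\lim_{t\to\infty}\E[\overline J_t\wedge M]\le c_\gamma .
\]
Letting $M\to\infty$, we obtain $\E J_\infty=c_\gamma$.
\end{proof}

\section{Weyl's law and resolvent asymptotics}\label{sec:proof}

Fix a Borel set $A\subset D$. For $M>0$, put
\[
Z_\lambda(x,\nu):=J_D(x,\lambda\nu)\wedge M-\E[J_\infty\wedge M],\qquad\text{so that}\quad|Z_\lambda|\le M .
\]
Since $\E J_\infty=c_\gamma$, we have
\begin{equation}\label{eq:split}
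J^\lambda(x)-c_\gamma=Z_\lambda(x,\mu)+(J^\lambda(x)-M)^+-\E(J_\infty-M)^+ .
\end{equation}
Part I controls the second term using the domination in Lemma~\ref{L:main}. Part II controls the first using the convergence in law.

\subsection{Part I: removal of large values}

\begin{lem}\label{L:UI}
We have $\displaystyle\lim_{M\to\infty}\sup_{\lambda>0}\E\int_D(J^\lambda(x)-M)^+\,\mu(dx)=0$.
\end{lem}

\begin{proof}
By (G3), for Lebesgue-a.e.\ $x$ the measure $\mu^x$ is a.s.\ Frostman. Fix such an $x$, and let $\psi$ map $\DD$ conformally onto $D$ with $\psi(0)=x$. Construct $\sigma$ by \eqref{eq:sigma} from $h^\DD:=h\circ\psi$ and a field $Y$ independent of $h$. Since $G_D(x,\psi(z))=-\log|z|$, the pull-back of $\mu^x$ by $\psi$ is $|\psi'|^qe^{-\gamma Y}\sigma$.

Apply Corollary~\ref{C:locality}(i) with $a=1$ and $V=\psi(\frac12\DD)$. As $R(x;D)=2R(x;V)$ and $\frac e\pi\log2<1$,
\[
J_D(x,\lambda\mu^x)\le1+e^2J_{\frac12\DD}\big(0,\lambda|\psi'|^qe^{-\gamma Y}\sigma\big).
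\]
By Koebe's distortion theorem, $\frac1{12}\le|\psi'/\psi'(0)|\le12$ on $\frac12\DD$. Choose $b$ such that the event $\mathcal E:=\{\sup_{\frac12\DD}|Y|\le b\}$ has probability at least $\frac12$. On $\mathcal E$, parts (iii) and (i) of Lemma~\ref{L:compare} give
\[
J_D(x,\lambda\mu^x)\le1+CJ_\DD\big(0,\lambda|\psi'(0)|^q\sigma\big),\qquad C:=12^{3q}e^{2+3\gamma b}.
\]
The left-hand side is independent of $\mathcal E$. Hence, by Lemma~\ref{L:main},
\[
\E\big(J_D(x,\lambda\mu^x)-M\big)^+\le2\,\E\Big[1_{\mathcal E}\big(J_D(x,\lambda\mu^x)-M\big)^+\Big]\le2\,\E(1+CJ_\infty-M)^+ .
\]
By (G3), the expectation in the statement is therefore at most $2\,\E[\mu(D)]\,\E(1+CJ_\infty-M)^+$. This does not depend on $\lambda$, and it tends to $0$ because $J_\infty$ is integrable.
\end{proof}

\subsection{Part II: a law of large numbers}

\begin{lem}\label{L:LLN}
For each fixed $M$, we have $\int_AZ_\lambda(x,\mu)\,\mu(dx)\to0$ in $L^1(\PP)$ as $\lambda\to\infty$.
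\end{lem}

\begin{proof}
\textbf{Step (i): a weighted second moment.}
The integral is bounded in absolute value by the integrable variable $M\mu(D)$, so convergence in probability is enough. As $e^{-\mu(D)}>0$ a.s., it suffices to prove that
\begin{equation}\label{eq:second}
\E\Big[e^{-\mu(D)}\Big(\int_AZ_\lambda(x,\mu)\,\mu(dx)\Big)^2\Big]\longrightarrow0 .
\end{equation}
For $x_1\ne x_2$, write
\[
\mu':=e^{\gamma^2G_D(x_1,\cdot)+\gamma^2G_D(x_2,\cdot)}\mu,\qquad
k(x_1,x_2):=e^{\gamma^2G_D(x_1,x_2)}\big(R(x_1;D)R(x_2;D)\big)^{\gamma^2/2}.
\]
Two applications of (G3) show that $\mu'$ is a.s.\ Frostman for a.e.\ $(x_1,x_2)$, and that the expectation in \eqref{eq:second} equals
\[
\iint_{A\times A}\E\big[e^{-\mu'(D)}Z_\lambda(x_1,\mu')Z_\lambda(x_2,\mu')\big]\,k(x_1,x_2)\,dx_1dx_2 .
\]
The integrand is bounded in absolute value by $M^2\,\E[e^{-\mu'(D)}]\,k(x_1,x_2)$. By the same formula, this bound has integral $M^2\,\E[e^{-\mu(D)}\mu(A)^2]\le M^2$. By dominated convergence, it is now enough to fix $x_1\ne x_2$ such that $\mu'$ is a.s.\ Frostman, and to show that
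\begin{equation}\label{eq:twopoint}
\E\big[e^{-\mu'(D)}Z_\lambda(x_1,\mu')Z_\lambda(x_2,\mu')\big]\longrightarrow0 .
\end{equation}

\medskip\noindent\textbf{Step (ii): conditional independence.}
Take $r$ so small that the discs $B_i:=B(x_i,r)$ have disjoint closures contained in $D$, and write $h=h_1+h_2+\varphi$ as in (G2). Let $Y_1,Y_2$ be copies of $Y$, independent of each other and of everything else. Construct $\sigma^i$ by \eqref{eq:sigma} from $h_i(x_i+r\,\cdot)$ and $Y_i$. Then $\sigma^1,\sigma^2,\varphi$ are independent, and each $\sigma^i$ has the law of $\sigma$.

By (G1), the pull-back of $\mu'$ by $z\mapsto x_i+rz$ is equal on $\DD$ to $w_ie^{-\gamma Y_i}\sigma^i$, where
\[
w_i(z):=r^q|z|^{\gamma^2}\exp\Big(\gamma\varphi(x_i+rz)+\gamma^2\sum_{j=1}^2G_D(x_j,x_i+rz)\Big).
\]
The function $w_i$ is determined by $\varphi$. It extends to a positive continuous function on $\DD$, because $|z|^{\gamma^2}$ cancels the singularity of the term $j=i$. Since $Y_i(0)=0$, Corollary~\ref{C:locality}(ii) shows that almost surely
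\[
Z_\lambda(x_i,\mu')-\zeta_i(\lambda w_i(0))\longrightarrow0,\qquad\text{where}\quad\zeta_i(s):=J_\DD(0,s\sigma^i)\wedge M-\E[J_\infty\wedge M].
\]
By Lemma~\ref{L:main}, $\eta(s):=\E\zeta_i(s)$ tends to $0$ as $s\to\infty$.

Let $O_r:=D\setminus(\overline{B_1}\cup\overline{B_2})$. The variable $\mu'(O_r)$ is determined by $\varphi$. Conditioning on $\varphi$ and using bounded convergence, we obtain
\[
\E\big[e^{-\mu'(O_r)}Z_\lambda(x_1,\mu')Z_\lambda(x_2,\mu')\big]
=\E\big[e^{-\mu'(O_r)}\,\eta(\lambda w_1(0))\,\eta(\lambda w_2(0))\big]+o(1)\longrightarrow0 .
\]
Replacing $O_r$ by $D$ changes the left-hand side by at most $M^2\,\E[e^{-\mu'(O_r)}-e^{-\mu'(D)}]$, uniformly in $\lambda$. This tends to $0$ as $r\to0$, because $\mu'$ has no atoms. Hence \eqref{eq:twopoint} holds.
\end{proof}

\subsection{Proof of Theorems \ref{T:Weyl} and \ref{T:resolvent}}

\begin{proof}[Proof of Theorem~\ref{T:resolvent}]
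By \eqref{eq:split} and Lemma~\ref{L:LLN}, for every $M$,
\[
\limsup_{\lambda\to\infty}\E\Big|\int_AJ^\lambda\,d\mu-c_\gamma\mu(A)\Big|
\le\sup_{\lambda>0}\E\int_D(J^\lambda-M)^+d\mu+\E[\mu(D)]\,\E(J_\infty-M)^+ .
\]
The right-hand side tends to $0$ as $M\to\infty$, by Lemmas~\ref{L:UI} and~\ref{L:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Weyl} and Corollary~\ref{C:local}]
Let $\rho:=\sum_n\big(\int_Af_n^2\,d\mu\big)\delta_{\lambda_n}$. Then
\[
\int_0^\infty\frac\lambda{(\lambda+s)^2}\,\rho(ds)=\int_AJ^\lambda\,d\mu ,
\]
so Theorem~\ref{T:resolvent} and Lemma~\ref{L:tauber} give the corollary. Taking $A=D$, we find that $N(\lambda)/\lambda\to c_\gamma\mu(D)$ in probability. Finally,
\[
0\le\frac{N(\lambda)}\lambda\le4\sum_n\frac\lambda{(\lambda+\lambda_n)^2}=4\int_DJ^\lambda\,d\mu ,
\]
and the right-hand side converges in $L^1(\PP)$. So $N(\lambda)/\lambda$ is uniformly integrable along any sequence $\lambda\to\infty$, and it converges in $L^1(\PP)$ as well.
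\end{proof}

\subsection{The two forms of the constant: proof of Proposition \ref{P:constant}}

\begin{proof}
A Brownian motion with drift $m$ started at $x$ has expected occupation density $m^{-1}e^{-2m(x-y)^+}$ at $y$. By reflection, the density for $B_t-mt$ is $m^{-1}e^{-2my^+}$.

Started at $x>0$, the motion with drift $m$ avoids $0$ with probability $u(x):=1-e^{-2mx}$. If it is killed at $0$, its density at $y\ge x$ is thus $m^{-1}-e^{-2mx}m^{-1}=u(x)/m$. Conditioning it to avoid $0$ multiplies this by $u(y)/u(x)$, which gives $u(y)/m$. By the strong Markov property at the hitting time of $x$, the process $\mathcal B^m$ has this same density on $[x,\infty)$. As $x>0$ is arbitrary, its density is $u(y)/m$ on all of $(0,\infty)$.

The densities for $B_t-mt$ and $\mathcal B^m$ therefore add up to $1/m$ on the whole of $\R$, and
\[
c_\gamma(m)=\frac1{\pi m}\int_\R\mathcal I(e^{\gamma y})\,dy=\frac1{\pi\gamma m}.\qedhere
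\]
\end{proof}

\appendix
\section{A Tauberian lemma in probability}\label{app}

The following is Karamata's argument (see \cite{Kor04}), applied along subsequences. A version in probability for Laplace transforms is given in \cite[Appendix A]{BW23}.

\begin{lem}\label{L:tauber}
Let $\rho$ be a random measure on $[0,\infty)$. Suppose that $T(\lambda):=\int\frac\lambda{(\lambda+s)^2}\,\rho(ds)$ is a.s.\ finite, and converges in probability to a finite random variable $C$ as $\lambda\to\infty$. Then $\lambda^{-1}\rho([0,\lambda])$ and $\lambda^{-1}\int e^{-s/\lambda}\rho(ds)$ also converge in probability to $C$.
\end{lem}

\begin{proof}
Let $m_\lambda$ be the image of the measure $\frac\lambda{(\lambda+s)^2}\rho(ds)$ under the map $s\mapsto u=\frac\lambda{\lambda+s}\in[0,1]$. For each $b\ge0$,
\[
\int\frac{m_\lambda(du)}{(1+bu)^2}=\frac{T((1+b)\lambda)}{1+b}\longrightarrow\frac C{1+b}\qquad\text{in probability.}
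\]
Any sequence $\lambda\to\infty$ has a subsequence along which, almost surely, this convergence holds for all rational $b\in[0,1)$. We work along this subsequence and on this event.

The case $b=0$ shows that the total masses of the $m_\lambda$ are bounded. Any weak limit point $m$ satisfies $\int(1+bu)^{-2}m(du)=C/(1+b)$ for all rational $b\in[0,1)$. Comparing power series in $b$ gives $\int u^k\,m(du)=C/(k+1)$ for all $k\ge0$, so that $m(du)=C\,du$. Hence $m_\lambda\to C\,du$ weakly on $[0,1]$. As the limit has no atom at $\frac12$,
\[
\frac{\rho([0,\lambda])}\lambda=\int_{[1/2,1]}\frac{m_\lambda(du)}{u^2}\longrightarrow C,
\qquad
\frac1\lambda\int e^{-s/\lambda}\rho(ds)=\int\frac{e^{1-1/u}}{u^2}\,m_\lambda(du)\longrightarrow C .
\]
Every sequence thus has a subsequence along which both limits hold almost surely. This is equivalent to convergence in probability.
\end{proof}

\end{document}
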